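# Optimal Casimir domains on a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Neumann effective action combination for the two-sphere divided by $p$ disjoint smooth curves is minimised without assuming that the curves are circles. Among nested curves there is, for every $p$, a unique minimum, which consists of circles of latitude placed symmetrically about the equator.

This arrangement is the absolute minimum if and only if $p\le2$. For $p=3$ it is beaten by three explicit ovals, and for $p\ge4$ by circles that are not nested. For large $p$ the best latitudes follow a triangular law and have an action of order $p^{3/2}$, while the true infimum is $\frac12p\log p+O(p)$.

## 1. Introduction

Dividing a manifold by internal walls changes the effective action of a field living on it, and one can ask which walls make the change least. Here the manifold is the unit two-sphere and the walls are a system, $\Gamma$, of $p$ disjoint $C^\infty$ Jordan curves. They cut the sphere into pieces $\Omega_0,\dots,\Omega_p$. For a massless scalar with Neumann conditions the quantity of interest is

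$$\Delta F^N(\Gamma)=W_{\rm sphere}-\sum_{v=0}^pW^N(\Omega_v),\qquad W=\tfrac12\log{\rm Det}'\Delta .\tag{1}$$

The determinants are defined by $\zeta$-functions, and the prime omits the zero mode.

Dowker [1] evaluated (1) for circles of latitude. He found that one circle settles on the equator and, numerically, that several circles settle symmetrically about it, with colatitudes $61.04^\circ$, $118.96^\circ$ for two and $43.86^\circ$, $90^\circ$, $136.14^\circ$ for three. Only the latitudes were allowed to vary.

General curves have been studied for Dirichlet conditions. For one curve the critical shapes are circles [2], and Wang [3] identified the functional with the Loewner energy, $I^L$, which is non-negative and vanishes only on circles. Luo and Maibach [4] treated two curves. Luo [5] has recently shown that circles are the minimisers among boundaries of a multiply connected domain of *fixed* conformal type, and has related the functional to Schiffer's Fredholm determinant [6] up to a function of the moduli. Once the moduli are free, the Dirichlet functional is unbounded below [1,4].

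The Neumann functional is bounded below, because its zero modes bring in the areas of the pieces. One can therefore vary the shapes, the moduli and the nesting of the curves together, and that is done here.

Call $\Gamma$ *nested* if its pieces are two discs and $p-1$ rings. Call it a *star* if the curves bound $p$ disjoint discs. Put

$$\mathcal F=\Delta F^N+\tfrac p2\log8\pi .$$

Let $\ell_p$ be the infimum of $\mathcal F$ over circles of latitude and $m_p$ its infimum over all systems of $p$ curves. The results are the following.

**A.** *For every $p$, $\mathcal F$ has exactly one minimiser among nested systems, up to rotation. It consists of circles of latitude and is symmetric about the equator. Every nested system satisfies*
$$\mathcal F(\Gamma)\ge\ell_p+\tfrac1{24}\max_jI^L(\gamma_j).$$

**B.** *$m_p=\ell_p$ for $p=1,2$, and $m_p<\ell_p$ for every $p\ge3$.*

**C.** *As $p\to\infty$,*
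$$\ell_p=\frac{2\pi}{3\sqrt6}\,p^{3/2}-\frac p2\log2\pi+O(\sqrt p),\qquad m_p=\frac p2\log p+O(p).$$
*The Mercator coordinates, $\log\tan(\theta/2)$, of the optimal latitudes, divided by $\pi\sqrt{p/6}$, have limiting density $1-|s|$ on $[-1,1]$.*

Sections 2 to 4 put known methods into the Neumann form that I need, and sections 5 to 8 prove A, B and C. The decimals that occur are values of elementary functions or of geometrically convergent series, rounded in the safe direction in all inequalities.

## 2. Basic equations

Write $Z(\Omega)={\rm Det}'\Delta^N_\Omega/|\Omega|$, where $|\Omega|$ is the area, and define

$$E(\Gamma)=\frac12\log\frac{2^pZ(S^2)}{\prod_vZ(\Omega_v)} .$$

If $a_v=|\Omega_v|/4\pi$ are the area fractions, then

$$\mathcal F=E-\frac12\sum_{v=0}^p\log a_v .\tag{2}$$

Under a rescaling of the metric by $e^{2\sigma}$, the Polyakov–Alvarez formula [7,8] gives the change

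$$\delta\log Z=-\frac1{12\pi}\int_\Omega\big(|\nabla\sigma|^2+2K_g\sigma\big)-\frac1{6\pi}\oint k_g\sigma+\frac1{4\pi}\oint\partial_n\sigma .\tag{3}$$

The bulk term is additive over pieces, and the boundary terms have opposite signs on the two sides of a curve. Hence $E$ can be computed in any conformal metric, and it is Möbius invariant. For the same reason, if a disc $D$ is a union of pieces, then

$$Q(D)=\log Z(D)-\sum_{\Omega_v\subset D}\log Z(\Omega_v)$$

is unchanged by conformal maps of $D$.

I also use the gluing formula of Burghelea, Friedlander and Kappeler [9], whose local constant is one for a surface that is a metric product near the cut [10]. If a closed connected surface $M$ is cut in this way along curves $Y$, then

$$\frac{{\rm Det}'\Delta_M}{|M|}={\rm Det}\,\Delta^D_{M\setminus Y}\;\frac{{\rm Det}'J}{|Y|}.\tag{4}$$

Here $J$ is the sum of the Dirichlet-to-Neumann operators of the two sides.

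For a domain with Dirichlet-to-Neumann operator $\Lambda$, one has ${\rm Det}'(2\Lambda)=\frac12{\rm Det}'\Lambda$ and

$$Z(\Omega)={\rm Det}\,\Delta^D_\Omega\;\frac{{\rm Det}'\Lambda}{|\partial\Omega|}\,\exp\Big(\frac1{2\pi}\oint k_g\Big).\tag{5}$$

The middle factor is conformally invariant and equals one for a disc [11,12].

## 3. Stars. The Grunsky determinant

Let $\Gamma$ be a star of analytic curves. Put $\infty$ in the piece $\Omega$ outside the discs, and let $f_j$ map the unit disc conformally onto the $j$th disc. The Grunsky matrix, $B$, is defined by

$$\log\frac{f_j(\zeta)-f_k(\zeta')}{(\zeta-\zeta')^{\delta_{jk}}}=\sum_{m,n\ge0}b^{jk}_{mn}\zeta^m\zeta'^n,\qquad B^{jk}_{mn}=\sqrt{mn}\,b^{jk}_{mn}\quad(m,n\ge1).\tag{6}$$

It is symmetric and Möbius invariant, and its entries decay geometrically. A different choice of $f_j$ amounts to a unitary change of basis in the Bergman space of the $j$th disc. I claim that

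$$\|B\|<1,\qquad E=-\tfrac12\log\det(1-BB^*).\tag{7}$$

For one curve this is known [3,13]. For several it is the Neumann counterpart of the identity in [5], and what matters here is that no function of the moduli remains.

To prove (7), choose a conformal metric that equals $|d\zeta/\zeta|^2$ near each curve, in the coordinate given by $f_j$. The Dirichlet-to-Neumann operator of the discs is then $\Lambda_0=|\partial_\theta|$. That of $\Omega$, $\Lambda$, differs from $\Lambda_0$ by a smoothing operator.

On functions of total mean zero put $J=\Lambda+\Lambda_0$ and $K=J^{-1}(\Lambda-\Lambda_0)$, so that $2\Lambda=J(1+K)$. Equations (4) and (5) give

$$e^{2E}=2^p\,\frac{{\rm Det}'J}{{\rm Det}'\Lambda}=\frac{2^{p-1}}{\det(1+K)} .$$

The locally constant functions of mean zero form a $(p-1)$-dimensional space on which $K=1$. They cancel the factor $2^{p-1}$, leaving the determinant on the quotient by this space.

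Now $K=1-2J^{-1}\Lambda_0$, and $J^{-1}$ is, up to a constant, the single layer potential with kernel $-\frac1{2\pi}\log|z-z'|$. Insert the real part of (6) in this kernel and act on $\phi_k={\rm Re}\sum_nc_{kn}\zeta^n/\sqrt n$. The term $\delta_{jk}\log|\zeta-\zeta'|$ cancels the identity, and the series shows that $K$ acts on the quotient by

$$c\mapsto B\bar c .$$

This real-linear map has eigenvalues $\pm s_l$, where $s_l$ are the singular values of $B$. Since $1+K=2J^{-1}\Lambda$ has positive spectrum, $s_l<1$. The determinant on the quotient is $\prod_l(1-s_l^2)$, which proves (7).

I say that a ring has modulus $L$ if it is conformal to $1<|z|<e^L$. For two disjoint caps with angular radii $\theta,\theta'$ and centres a distance $\delta$ apart,

$$\cosh L=\frac{\cos\theta\cos\theta'-\cos\delta}{\sin\theta\sin\theta'} .\tag{8}$$

For round discs the blocks $B^{jj}$ vanish. Making two of the circles concentric shows that $B^{jk}$ has singular values $e^{-nL_{jk}}$, $n\ge1$, where $L_{jk}$ is the modulus between them. So one circle has $E=0$, and two have

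$$E=g(L)\equiv-\sum_{n\ge1}\log(1-q^n),\qquad q=e^{-2L}.\tag{9}$$

There is also a useful bound for any star of circles. Let $M_n$ be the $p\times p$ matrix with zero diagonal and off-diagonal entries $e^{-nL_{jk}}$. Horn's inequality [14] gives $|{\rm tr}\,A_1\cdots A_r|\le\sum_ns_n(A_1)\cdots s_n(A_r)$. Applied to each product of blocks, it yields ${\rm tr}(BB^*)^r\le\sum_n{\rm tr}\,M_n^{2r}$. Therefore, if $\|M_1\|<1$,

$$E\le-\frac12\sum_{n\ge1}\log\det(1-M_n^2).\tag{10}$$

## 4. Conformal transformations. One and two curves

For a single smooth curve the exponentials in (5) cancel between the two sides. Wang's theorem [3, Theorem 7.3] states that the Dirichlet combination of log determinants exceeds its value on a circle by $I^L/12$. It therefore becomes

$$E(\gamma)=\tfrac1{24}I^L(\gamma)\ge0 .$$

Now let $\gamma$ be any member of a system $\Gamma$. Map each side of $\gamma$ conformally onto a hemisphere. Let $\Gamma_\pm$ consist of the equator together with the images of the curves on that side. The invariance of $Q$, with $E=0$ for a circle, gives the cutting relation

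$$E(\Gamma)=\tfrac1{24}I^L(\gamma)+E(\Gamma_+)+E(\Gamma_-).\tag{11}$$

Compare the cascade relations in [4,5].

It follows that $E\ge0$ for every system. Indeed, cutting along curves that have others on both sides reduces the claim to stars. Cutting a star along each of its curves in turn never raises $E$, and it produces an analytic star, to which (7) applies.

Next, for two smooth curves bounding a ring of modulus $L$,

$$E\ge g(L).\tag{12}$$

This also follows from Luo's theorem [5] and (5). His method, Koebe's iteration, is short enough in this case to give in full.

Let $\varphi$ map $0<\log|z|<L$ onto the ring. Cut along one curve and keep the side containing the ring. This does not raise $E$, and it replaces $\varphi$ by a map taking that edge to a circle. If $\varphi$ was univalent to a depth $a$ in $\log|z|$ beyond the other edge, Schwarz reflection makes the new map univalent to depth $a+L$ beyond this one.

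Alternating between the two curves, one obtains maps $\varphi_i$ that are univalent on annuli exhausting $\mathbb C\setminus\{0\}$. Normalise them by Möbius maps to fix three points of the unit circle. They then form a normal family. Every limit is univalent on $\mathbb C\setminus\{0\}$, and so is the identity.

The curves, which are analytic after two steps, thus converge to concentric circles. By Carathéodory's kernel theorem the normalised Riemann maps of the two discs converge, and so does each entry of $B$. Truncating $B$ to a finite matrix can only lower its singular values. Hence (7) and (9) give $\liminf E\ge g(L)$, which proves (12).

## 5. Equilibrium. Nested curves

Let $\gamma_1,\dots,\gamma_p$ be nested in this order, and let $L_j$ be the modulus between $\gamma_j$ and $\gamma_{j+1}$. Cutting at the intermediate curves and using (12) gives $E\ge\sum_jg(L_j)$, with equality for circles. Applying this to the two systems $\Gamma_\pm$ produced by one cut at $\gamma_i$ improves it to

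$$E\ge\sum_{j=1}^{p-1}g(L_j)+\tfrac1{24}I^L(\gamma_i)\qquad\text{for each }i.\tag{13}$$

Define $t_1<\dots<t_p$ by requiring that $\gamma_j$ enclose the area fraction $\frac12(1+\tanh t_j)$ on the side of $\gamma_1$'s disc. Let $\Gamma^*$ be the circles of latitude with $\log\tan(\theta_j/2)=t_j$. The pieces of $\Gamma^*$ have the same areas as those of $\Gamma$, and its moduli are $t_{j+1}-t_j$.

Carleman's length–area argument [15] compares the moduli. Uniformise the $j$th ring and put $u=\log|z|$. Let $A(s)$ be the area enclosed by the curve $u=s$, and $\mathcal L(s)$ its length. Since $\oint|\nabla u|=2\pi$, the Cauchy–Schwarz and spherical isoperimetric inequalities give

$$A'(s)=\oint\frac1{|\nabla u|}\ge\frac{\mathcal L^2}{2\pi}\ge\frac{A(4\pi-A)}{2\pi}.$$

So $\frac12\log\big(A/(4\pi-A)\big)$ has derivative at least one, and $L_j\le t_{j+1}-t_j$. As $g$ is strictly decreasing, (2) and (13) give

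$$\mathcal F(\Gamma)\ge\mathcal F(\Gamma^*)+\tfrac1{24}\max_iI^L(\gamma_i).\tag{14}$$

If $\mathcal F(\Gamma)=\mathcal F(\Gamma^*)$, all the curves are circles and $L_j=t_{j+1}-t_j$ for all $j$. By (8) the circles are then coaxial.

It remains to minimise over latitudes. With $L_j=t_{j+1}-t_j$, the area fractions are

$$a_0=\frac{e^{t_1}}{2\cosh t_1},\qquad a_j=\frac{e^{L_j}(1-e^{-2L_j})}{4\cosh t_j\cosh t_{j+1}},\qquad a_p=\frac{e^{-t_p}}{2\cosh t_p}.$$

The exponentials cancel in the product, leaving

$$\mathcal F(\Gamma^*)=\sum_{j=1}^{p-1}h(L_j)+\sum_{i=1}^p\log(2\cosh t_i),\tag{15}$$

where

$$h(L)=g(L)-\tfrac12\log(1-q)=\tfrac32q+\tfrac74q^2+\tfrac32q^3+\cdots .\tag{16}$$

All the coefficients in (16) are positive, so $h$ is convex in $L$. Thus (15) is strictly convex in $(t_1,\dots,t_p)$. It tends to infinity if two circles meet or if one reaches a pole, and so it has a unique critical point, which is its minimum. By uniqueness this point is invariant under $t_i\to-t_{p+1-i}$. It is determined by

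$$-h'(L_j)=-\sum_{i\le j}\tanh t_i .\tag{17}$$

Together with (14), this proves A. Every system of one or two curves is nested, so the first half of B follows too. In particular, the two-circle equilibrium of [1] is the absolute minimum over all pairs of smooth curves.

## 6. Three ovals

For $p=3$ the optimal latitudes are $t=(-L,0,L)$, and (15) gives

$$e^{\mathcal F}=\frac2{q(1-q)^5}\prod_{n\ge3}(1-q^n)^{-2}.$$

The function $q(1-q)^5$ increases up to its maximum at $q=1/6$. If $q\le0.15$, then $\mathcal F\ge\log\big(2/(0.15\cdot0.85^5)\big)>3.402$. If $q\ge0.15$, then $\mathcal F\ge\log(2\cdot6^6/5^5)+2(0.15)^3>3.403$. Hence

$$\ell_3>3.402.\tag{18}$$

The competitor is built from the map

$$z(y)=\Big(\frac{1+y}{1-y}\Big)^{2/3}=e^{2u/3},\qquad u=2\,{\rm artanh}\,y,$$

which takes the unit disc onto the sector $|\arg z|<\pi/3$. Here $z$ is the stereographic coordinate. Take

$$f_j(\zeta)=\omega^jz(\rho\zeta),\qquad\omega=e^{2\pi i/3},\qquad x\equiv\rho^2=0.42 .$$

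This gives three disjoint analytic ovals, centred on the equator and elongated towards the poles.

**The determinant.** The matrix $B$ is block circulant. A discrete Fourier transform splits it into three blocks of the form $\rho^{m+n}C_{mn}$, with $C$ independent of $\rho$. By (7), used for all $\rho<1$, each $C$ is a contraction.

Put $w=u-u'$ and $\tau=e^{-2w/3}$. Differentiating (6) in both variables gives

$$\sum_{m,n}\sqrt{mn}\,C_{mn}y^{m-1}y'^{\,n-1}=\frac{4k(w)}{(1-y^2)(1-y'^2)},\qquad k(w)=\frac43\sum_{n>0,\ n\equiv\nu}n\tau^n-\frac1{4\sinh^2(w/2)} .$$

The residue $\nu$ modulo 3 labels the block, and the sum is continued analytically.

For $\nu=0$ one finds $k=-1/\big(4\cosh^2(w/2)\big)$. The generating function is then $-(1-yy')^{-2}$, so $C=-1$. This block contributes to $E$ the amount

$$-\tfrac12\sum_{n\ge1}\log(1-x^{2n})<0.1162 .$$

For $\nu=1$,

$$k=\frac{\frac13(e^{4w/3}+2e^{-2w/3})-\frac12(1+\cosh w)}{\sinh^2w}=\frac7{36}+\frac8{81}w-\frac{47}{1296}w^2+\cdots ,$$

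and $\nu=2$ gives the transposed matrix. Since $w=2(y-y')$ up to cubic terms, the numbers $P_{mn}=|C_{mn}|^2$ begin

$$P_{11}=\frac{3969}{6561},\qquad P_{12}=P_{21}=\frac{2048}{6561},\qquad P_{22}=\frac{2209}{6561}.$$

Every row and column of $P$ has sum at most one. The remaining entries of the first and second rows therefore total at most $544/6561$ and $2304/6561$, and likewise for the columns. For $m,n\ge3$ use $2x^{m+n}\le x^{2m}+x^{2n}$. The squared Hilbert–Schmidt norm of the block then obeys

$$\begin{aligned}\sum x^{m+n}P_{mn}&\le\big(x^2P_{11}+2x^3P_{12}+x^4P_{22}\big)+2x^3\,\frac{544x+2304x^2}{6561}+\frac{x^6}{1-x^2}\\&<0.16345+0.01434+0.00667=0.18446 .\end{aligned}$$

The singular values of the block are at most $x$. For $s\le x$, convexity gives $-\log(1-s^2)\le-s^2x^{-2}\log(1-x^2)\le1.1002\,s^2$. The blocks $\nu=1,2$ together contribute less than $0.2030$, and so

$$E<0.3192 .\tag{19}$$

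**The area.** Rotate the sphere so that the stereographic coordinate becomes

$$X=\frac{z-1}{z+1}=\tanh\frac u3=\frac23\Big(y+\frac5{27}y^3+\frac{19}{243}y^5+\cdots\Big).$$

The first oval is star-shaped about $X=0$. This is because $yX'/X=\frac23\sinh u/\sinh(2u/3)$, and both hyperbolic sines lie in the same quadrant as $u$.

Put $R=|X|^2$ on the oval, and let $\langle\cdot\rangle$ denote the average over $\arg X$. The enclosed area fraction is $a=\langle R/(1+R)\rangle$. The Euclidean area formula gives

$$\langle R\rangle\ge\tfrac49x\Big(1+3\big(\tfrac5{27}\big)^2x^2+5\big(\tfrac{19}{243}\big)^2x^4\Big)>0.1902 .$$

Write $u=\xi+i\eta$. On the oval $\cosh\xi/\cos\eta$ is constant, while $R$ is an increasing function of $\cosh(2\xi/3)/\cos(2\eta/3)$. In the first quadrant this last quantity increases with $\xi$ along the oval, because

$$\frac{\tanh(2\xi/3)}{\tanh\xi}\ge\frac23\ge\frac{\tan(2\eta/3)}{\tan\eta}.$$

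So $R$ lies between $\tan^2(\frac23\arctan\rho)$ and $\tanh^2(\frac23{\rm artanh}\,\rho)$, and hence between $R_1=0.1626$ and $R_2=0.2243$. The concave function $R/(1+R)$ lies above its chord on this interval, whence

$$\frac14>a\ge\frac{\langle R\rangle+R_1R_2}{(1+R_1)(1+R_2)}>0.1592 .$$

The area term in (2) is $-\frac32\log a-\frac12\log(1-3a)$. It decreases for $a<1/4$ and so is less than $3.0811$. Adding (19) and comparing with (18),

$$m_3<3.401<\ell_3 .$$

## 7. Four and more circles

For $p\ge4$ round competitors suffice. Some lower bounds are needed for

$$H(k)=\min_{L>0}\big(h(L)+kL\big).$$

Let $h_3$ be the cubic polynomial displayed in (16). It lies below $h$ and is convex in $L$. At $q_*=e^{-2L_*}$ its slope in $L$ is $-k_*$, where $k_*=3q_*+7q_*^2+9q_*^3$. Hence $H(k)\ge h_3(q_*)+k_*L_*$ whenever $k\ge k_*$. This gives the table

| $k$ | 0.9 | 1 | 1.5 | 2 |
|---|---|---|---|---|
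| $q_*$ | 0.192 | 0.206 | 0.27 | 0.322 |
| $H(k)>$ | 1.103 | 1.181 | 1.542 | 1.843 |

I also use the concavity of the logarithm, in the form

$$\log\sum x_i\ge\sum w_i\log(x_i/w_i),\qquad w_i>0,\quad\sum w_i=1 .\tag{20}$$

**Four circles.** The weights $(0.95,0.05)$ and $(0.8,0.2)$ in (20) give

$$\log(2\cosh t_4)\ge0.9t_4+0.198,\qquad\log(2\cosh t_3)\ge0.6t_3+0.500 .$$

At the symmetric optimum, $2(0.9t_4+0.6t_3)=0.9L_1+1.5L_2+0.9L_3$. So (15) yields

$$\ell_4\ge2H(0.9)+H(1.5)+1.396>5.14 .$$

Now take four equal caps centred at the vertices of a regular tetrahedron, with $\sin^2\theta=10/27$. By (8), $e^{L_{jk}}=5$ for every pair, and (10) gives

$$E\le-\frac12\sum_{n\ge1}\big[\log(1-9\cdot25^{-n})+3\log(1-25^{-n})\big]<0.295 .$$

Each cap has area fraction $a=\frac12(1-\sqrt{17/27})$, and $-2\log a-\frac12\log(1-4a)<4.808$. Thus $m_4<5.11<\ell_4$.

**Five or more.** Start from the optimal latitudes. By symmetry $t_3\le0$, so $\gamma_3$ is the circle $|z|^2=\kappa$ with $0<\kappa\le1$. The circles inside it are $|z|^2=\kappa q_2$ and $|z|^2=\kappa q_1q_2$, where $q_j=e^{-2L_j}$.

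Replace these two by a pair of circles side by side, with centres $\pm d\sqrt\kappa$ and radius $r\sqrt\kappa$, where

$$d^2=\tfrac95r^2,\qquad1-\tfrac45r^2=\tfrac{10}3r,\qquad r=0.28104\ldots$$

The modulus between the new circles satisfies $\cosh L=2d^2/r^2-1=13/5$, so $e^L=5$. That between either of them and $\gamma_3$ satisfies $\cosh L=(1+r^2-d^2)/2r=5/3$, so $e^L=3$. The star formed by these three circles has, by (10),

$$E_0\le-\frac12\sum_{n\ge1}\log\Big[(1-25^{-n})\big((1-2\cdot9^{-n})^2-25^{-n}\big)\Big]<0.336 .$$

By (11), cut at $\gamma_3$, the contribution to $\mathcal F$ from outside the cap is unchanged. Let $\kappa\alpha$ be the area fraction of each new disc. After removing the common term $\frac12\log(1+\kappa)-\frac32\log\kappa$, the contributions from inside the cap, before and after the replacement, are

$$\begin{aligned}F_{\rm old}&=h(L_1)+h(L_2)+L_1+2L_2+\log(1+\kappa q_2)+\log(1+\kappa q_1q_2),\\F_{\rm new}&=E_0-\log\alpha-\tfrac12\log\big(1-2\alpha(1+\kappa)\big).\end{aligned}$$

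With $U=1+\kappa(d^2-r^2)$ and $V=U^2+4\kappa r^2$, stereographic projection gives

$$\kappa\alpha=\frac12\Big(1-\frac U{\sqrt V}\Big)=\frac{2\kappa r^2}{V+U\sqrt V}.$$

Using $2U\sqrt V\le U^2+V$ and $\kappa\le1$,

$$r^2\ge\alpha\ge\frac{r^2}{U^2+3\kappa r^2}\ge\frac{r^2}{1+\kappa\mu},\qquad\mu=2d^2+r^2+(d^2-r^2)^2=0.3673\ldots$$

The expression for $F_{\rm new}$ decreases in $\alpha$ as long as $\alpha(1+\kappa)<1/3$, which holds here. Also $(1+\kappa)/(1+\kappa\mu)\le2/(1+\mu)$. Therefore

$$F_{\rm new}\le E_0-\log r^2-\frac12\log\Big(1-\frac{4r^2}{1+\mu}\Big)+\log(1+\kappa\mu)<3.007+\log(1+\kappa\mu).\tag{21}$$

On the other hand,

$$F_{\rm old}\ge h(L_1)+h(L_2)+L_1+2L_2+\log\big(1+\kappa(q_2+q_1q_2)\big).\tag{22}$$

For fixed $L_1,L_2$, the exponentials of the right-hand sides of (21) and (22) are both affine in $\kappa$. It is enough to compare them at $\kappa=0$ and $\kappa=1$.

At $\kappa=0$, the bound (22) is at least $H(1)+H(2)>3.024$, which exceeds $3.007$.

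At $\kappa=1$, the weights $(0.75,0.2,0.05)$ in (20) give

$$\log(1+q_2+q_1q_2)\ge0.687-0.1L_1-0.5L_2 .$$

The bound (22) is then at least $H(0.9)+H(1.5)+0.687>3.332$, whereas (21) is less than $3.320$.

So $F_{\rm new}<F_{\rm old}$, and $m_p<\ell_p$ for all $p\ge5$. This completes the proof of B.

## 8. Multislice. Many curves

In this section $c$ and $C$ denote positive absolute constants.

**The best latitudes.** The inversion formula for Dedekind's function reads

$$g(L)=\frac{\pi^2}{12L}+\frac12\log\frac L\pi-\frac L{12}+g(\pi^2/L).$$

Hence, as $L\to0$,

$$h(L)=\frac{\pi^2}{12L}-\frac12\log2\pi+O(L),\qquad-h'(L)=\frac{\pi^2}{12L^2}+O(1).$$

Let $\lambda(k)$ be the solution of $-h'(L)=k$. It is decreasing in $k$, and for $k\ge\frac12$ it lies between $c/\sqrt k$ and $C/\sqrt k$. For large $k$,

$$\lambda(k)\sim\frac\pi{\sqrt{12k}},\qquad H(k)=\pi\sqrt{k/3}-\tfrac12\log2\pi+O(k^{-1/2}).$$

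Put $k_j=\min(j,p-j)$. For a symmetric arrangement $\sum|t_i|=\sum k_jL_j$, so (15) becomes

$$\mathcal F=\sum_j\big(h(L_j)+k_jL_j\big)+\sum_i\log(1+e^{-2|t_i|}).$$

This gives $\ell_p\ge\sum_jH(k_j)$. Conversely, the choice $L_j=\lambda(k_j)$ makes all gaps at least $c/\sqrt p$, so that the last sum is $O(\sqrt p)$. Therefore

$$\ell_p=\sum_jH(k_j)+O(\sqrt p)=\frac{2\pi}{3\sqrt6}\,p^{3/2}-\frac p2\log2\pi+O(\sqrt p).$$

To locate the circles, take $j\le p/2$. Equation (17) says that $L_j=\lambda(\sigma_j)$, where $\sigma_j=\sum_{i\le j}|\tanh t_i|\le j$. So again all gaps are at least $c/\sqrt p$, and

$$0\le j-\sigma_j\le2\sum_ie^{-2|t_i|}\le C\sqrt p .$$

It follows that $L_j\sim\pi/\sqrt{12j}$ uniformly for $p^{3/4}<j\le p/2$.

For $j\le p^{3/4}$ the bound on the gaps gives $|t_j|\ge c\sqrt p$, and so $\sigma_j\ge j/2$ when $p$ is large. These gaps total only $O(p^{3/8})$. Summing outwards from the equator,

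$$t_i=-\pi\sqrt{p/6}\,\Big(1-\sqrt{2i/p}\Big)+o(\sqrt p)$$

uniformly for $i\le p/2$. This is the triangular law in C. It quantifies the crowding towards the poles noticed in [1], since the outermost circle has colatitude $\exp\big(-(\pi+o(1))\sqrt{p/6}\big)$.

**The true infimum.** Since $E\ge0$ and $\sum a_v=1$, (2) gives

$$m_p\ge\tfrac12(p+1)\log(p+1).$$

For an upper bound put $\delta=2/\sqrt p$. A cap of radius $\delta$ has area fraction less than $1/p$, so one can choose successively $p$ points with mutual distances $\delta_{jk}\ge\delta$. Centre a cap of radius $\delta/8$ on each. Every cap has area fraction at least $c/p$, and the remaining piece has more than $1/2$. The area term in (2) is thus at most $\frac12p\log p+Cp$.

Choose Riemann maps that send $0$ to the centres of the caps. The dilated maps $f_j(2\zeta)$ still have disjoint images, so their Grunsky matrix, $2^{m+n}B^{jk}_{mn}$, is a contraction. Hence $\|B\|\le1/4$, and (7) and (8) give

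$$E\le\frac8{15}\,{\rm tr}\,BB^*=\frac8{15}\sum_{j\ne k}\frac1{e^{2L_{jk}}-1}\le C\sum_{j\ne k}\Big(\frac\delta{\delta_{jk}}\Big)^4 .$$

Only $O(n^2)$ centres lie within distance $n\delta$ of a given one, so the last sum is $O(p)$. This proves $m_p=\frac12p\log p+O(p)$ and completes the proof of C.

## 9. Conclusion

The symmetric Neumann equilibria found in [1] exist and are unique for any number of circles, and they minimise the effective action among all nested smooth curves. They are absolute minima only for one or two curves. From three curves onwards a system that is not nested does better, and the difference grows like $p^{3/2}$.

The arrangements in sections 6 to 8 are competitors only. I have not identified the absolute minimiser for $p\ge3$, nor shown that the infimum is attained. The coefficient of $p$ in $m_p$, if it exists, poses a packing problem that is also left open. Spinors have not been considered.
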